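\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{example}{Example}
\newcommand{\E}{\mathit{E}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Xn}{\Xi_{\mathrm{noise}}}
\newcommand{\one}{\mathbf{1}}

\title{Necessary and sufficient conditions for asymptotic normality of weighted nonlinear transformations of Gaussian stationary processes with singular spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An explicit necessary and sufficient condition is obtained for the asymptotic normality of multivariate weighted functionals of a nonlinear transformation of a Gaussian stationary process with finitely many power-type spectral singularities. It covers all memory exponents in $(0,1)$, all square integrable transformations, and weights restricted only by negligibility and nondegeneracy. For general spectral densities, a central limit theorem is derived from admissibility of the spectral density of the transformed process. A conjecture of Ivanov, Leonenko, Ruiz-Medina and Savich is thereby settled: it holds precisely when the transformation creates no new spectral singularity.
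\end{abstract}

\section{Introduction}\label{sec1}

The limit theory of nonlinear transformations of Gaussian processes has two classical regimes. Taqqu \cite{Taq} and Dobrushin and Major \cite{DM} described the non-Gaussian limits that occur under long-range dependence. Breuer and Major \cite{BM} proved asymptotic normality when a suitable power of the covariance is summable. Spectral sufficient conditions were given by Maruyama \cite{Mar}, Giraitis and Surgailis \cite{GS}, and Chambers and Slud \cite{CS}. Summability is still assumed in the extensions of the Breuer--Major theorem to arrays (Bardet and Surgailis \cite{BS}) and to functional convergence (Milesis and Zheng \cite{MZ}). For results without it, see Peligrad and Wu \cite{PW} on Fourier transforms at almost every frequency, Maini and Nourdin \cite{MN} on unweighted functionals of isotropic fields, and the discussion in Gass \cite{Gass}. The role of sums of singular frequencies in cyclical models is known from Rosenblatt \cite{Ros}, Arcones \cite{Arc}, and Oppenheim, Ould Haye and Viano \cite{OHV}. Particular families of weights are studied under long-range dependence by Olenko \cite{Ole}, Alodat and Olenko \cite{AO}, and Moldavskaya \cite{Mol}.

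The work closest to ours is that of Ivanov, Leonenko, Ruiz-Medina and Savich \cite{ILRS}. For a weight function $\mathbf w=(w_1,\dots,w_q)'$, they consider
\begin{equation}\label{zeta}
\bz_T=W_T^{-1}\int_0^T\mathbf w(t)\psi(\xi(t))\,\nu(dt),\qquad
W_T=\operatorname{diag}(W_{iT})_{i=1}^q,\quad W_{iT}^2=\int_0^Tw_i^2(t)\,\nu(dt).
\end{equation}
Here $\nu$ is the counting or the Lebesgue measure, $\psi$ has Hermite rank $m$, and $\xi$ is a Gaussian stationary process whose spectral density (s.d.) behaves like $|\lambda-\varkappa_j|^{\alpha_j-1}$ at the points $\varkappa_j$ of a finite set $\Xn$. Put $\alpha=\min_j\alpha_j$. Their main theorem gives a Gaussian limit for $\bz_T$ when the Fourier transforms of the normalized weights stay bounded near $\Xn$, some further conditions on the weights hold, and
\begin{equation}\label{old}
m=1\ \text{ and }\ \alpha>1/2,\qquad\text{or}\qquad \alpha m>1 .
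\end{equation}
In Section 6 of their paper they conjecture that the result persists for all $\alpha_j\in(0,1)$. The application to harmonic regression is developed in \cite{ILRZ}, and cases outside the proved range are explored by simulation in \cite{Frias}.

Our main result (Theorem \ref{main}) decides asymptotic normality for all $\alpha_j\in(0,1)$, whether or not the spectra of the weights and of the noise overlap. Call
\[
(\omega,\beta)=(\varkappa_{j_1}+\dots+\varkappa_{j_k},\ \alpha_{j_1}+\dots+\alpha_{j_k})
\]
a \emph{resonance} if $k\ge2$, the $k$th Hermite coefficient of $\psi$ is not zero, and $\beta<1$. There are finitely many resonances. For $q=1$, let $\sigma_T^2$ be the variance of $\int_0^Tw\,\psi(\xi)\,d\nu$. Under mild negligibility and nondegeneracy conditions, this integral divided by $\sigma_T$ converges to $N(0,1)$ if and only if, for every resonance,
\begin{equation}\label{crit}
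\sup_{I}\ \nu(I)^{-\beta/2}\Bigl|\int_Iw(t)e^{i\omega t}\,\nu(dt)\Bigr|=o(\sigma_T),
\end{equation}
where $I$ runs over the subintervals of $(0,T]$. The weights need not have a limiting spectral measure, a scaling form or any smoothness, and no growth rate of the variance is prescribed. We know of no earlier criterion of this kind for general weights. Under \eqref{old} there are no resonances, and \eqref{crit} is vacuous.

Two further theorems concern the standard normalization $W_T$. Theorem \ref{general} drops the assumption on the form of the s.d. It shows that convergence of the covariance matrix of $\bz_T$ to its natural limit already implies the central limit theorem. Theorem \ref{conj} settles the conjecture of \cite{ILRS}. For given $\xi$ and $\psi$, the conjecture is true if and only if every singularity of the s.d. of $\psi(\xi)$ lies in $\Xn$. In particular it can fail, even with bounded variances and no Gaussian limit point. It becomes true in all cases once the boundedness condition on the weights is imposed at the singularities of the s.d. of $\psi(\xi)$.

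As in \cite{ILRS}, Gaussian limits are deduced from the theorems of Nualart and Peccati \cite{NP} and Peccati and Tudor \cite{PT}. In \cite{ILRS} the contractions are bounded through the absolute values of the weights and of the covariance, which leads to \eqref{old}. We keep the oscillations and use a dyadic decomposition around each sum of singular frequencies. Section \ref{sec2} contains the assumptions on the process. Section \ref{sec3} gives a sufficient and a necessary condition for a Gaussian limit of chaos expansions. Section \ref{sec4} relates these conditions to the weights. The three theorems are stated and proved in Section \ref{sec5}, and Section \ref{sec6} discusses their scope. Some elementary facts on convolutions are proved in the Appendix.

\section{Stationary processes with singular spectra and their resonances}\label{sec2}

Discrete and continuous time are treated together. In the first case $\mathbb S=\mathbb Z$, $\nu$ is the counting measure and $\Lambda=\mathbb R/2\pi\mathbb Z$. In the second, $\mathbb S=\Lambda=\mathbb R$ and $\nu$ is the Lebesgue measure. Frequencies are added in $\Lambda$, and $|\lambda|$ is the distance from $\lambda$ to $0$ in $\Lambda$. The symbol $\int_0^T$ denotes integration over $(0,T]$, $\|\cdot\|_p$ is the norm of $L_p(\mathbb S,\nu)$, and
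\[
\widehat y(\lambda)=\int_{\mathbb S}e^{it\lambda}y(t)\,\nu(dt),\qquad\text{so that}\quad\int_\Lambda|\widehat y|^2d\lambda=2\pi\|y\|_2^2 .
\]
We write $A\lesssim B$ if $A$ is at most a constant times $B$, and $A\asymp B$ if also $B\lesssim A$. The constants may depend on $\xi$, $\psi$, the exponents and the order of the chaos considered, but never on $T$.

\begin{example}
Suppose that $x(t)=g(t,\theta)+\psi(\xi(t))$ is observed on $(0,T]$, where
\begin{equation}\label{harm}
g(t,\theta)=\sum_{l=1}^N(A_l\cos\varphi_lt+B_l\sin\varphi_lt),\qquad A_l^2+B_l^2>0,\quad 0<\varphi_1<\dots<\varphi_N,
\end{equation}
with $\varphi_N<\pi$ in discrete time. Linearizing the least squares estimate of $\theta=(A_l,B_l,\varphi_l)_{l\le N}$ leads to \eqref{zeta} with $\mathbf w=\nabla_\theta g$; see \cite{ILRS,ILRZ}. We return to this model in Section \ref{sec5}.
\end{example}

The assumptions are labelled as in \cite{ILRS}. A prime marks a weakened version.

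\begin{itemize}
\item[(A1)] $\xi$ is a real measurable Gaussian stationary process with $\E\xi(t)=0$, $\E\xi^2(t)=1$ and an even s.d. $f\colon\Lambda\to[0,\infty]$. Thus $B(t)=\E\xi(0)\xi(t)=\int_\Lambda e^{it\lambda}f(\lambda)\,d\lambda$.
\item[(A2$'$)] There is a finite nonempty set $\Xn=\{\varkappa_j,\ j\in J\}\subset\Lambda$ such that $f$ is bounded and continuous outside each neighborhood of $\Xn$, $f(\varkappa_j)=\infty$, and
\[
f(\lambda)\asymp|\lambda-\varkappa_j|^{\alpha_j-1}\quad\text{near }\varkappa_j,\qquad 0<\alpha_j<1,\quad j\in J.
\]
\item[(A3)] $\E\psi(\xi(0))=0$ and $0<\E\psi^2(\xi(0))<\infty$.
\end{itemize}

The set $\Xn$ is symmetric, since $f$ is even. Assumption (A2) of \cite{ILRS} requires $B$ to be a finite convex combination of functions
\begin{equation}\label{cov}
\cos(\varkappa_jt)\,(1+t^2)^{-\alpha_j/2},\qquad0<\alpha_j<1.
\end{equation}
By the formulas in Section 2 of that paper, it implies (A2$'$) with $f>0$ everywhere.

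Let $H_k$ be the Hermite polynomials and $C_k=\E\psi(\xi(0))H_k(\xi(0))$. Then $\psi=\sum_{k\ge1}C_kH_k/k!$ and $\sum_kC_k^2/k!<\infty$. The process $\psi(\xi(t))$ has the s.d.
\begin{equation}\label{fpsi}
f_\psi(\lambda)=\sum_{k:\,C_k\ne0}\frac{C_k^2}{k!}f^{*k}(\lambda).
\end{equation}
The convolution powers $f^{*k}$ are defined at every point by their integrals, with values in $[0,\infty]$. Put $f_M=f\one_{\{f\le M\}}$. For $k\ge2$, $f_M^{*k}$ is the convolution of a bounded and an integrable function. Hence, under (A1) alone,
\begin{equation}\label{lsc}
f_M^{*k}\ \text{is continuous},\qquad f_M^{*k}\le M,\qquad f_M^{*k}\uparrow f^{*k}\ \text{ as }M\to\infty,\qquad k\ge2 .
\end{equation}
In particular, $f^{*k}$ is lower semicontinuous for $k\ge2$.

\begin{definition}
Under (A2$'$), let
\[
\Pi_k=\{(\varkappa_{j_1}+\dots+\varkappa_{j_k},\ \alpha_{j_1}+\dots+\alpha_{j_k}):\ j_1,\dots,j_k\in J\},\qquad k\ge1,
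\]
where indices may be repeated. The set $\mathcal R$ of \emph{resonances} consists of the pairs $(\omega,\beta)$ with $\beta<1$ that belong to some $\Pi_k$ with $k\ge2$ and $C_k\neq0$. The set $\Xi_\psi$ consists of the points $\omega$ such that $(\omega,\beta)\in\Pi_k$ for some $\beta\le1$ and some $k\ge1$ with $C_k\ne0$. The least such $\beta$ is denoted by $\beta(\omega)$.
\end{definition}

Both sets are finite, because $\beta\ge k\alpha$ on $\Pi_k$, where $\alpha=\min_j\alpha_j$. Define
\[
\theta_\beta(x)=|x|^{\beta-1}\one_{\{|x|\le1\}}\quad(0<\beta<1),\qquad\theta_1(x)=\log(e/|x|)\one_{\{|x|\le1\}}.
\]
The next lemma, proved in the Appendix, shows that $\Xi_\psi$ is the set of singularities of $f_\psi$.

\begin{lemma}\label{conv}
Assume {\rm(A1)}, {\rm(A2$'$)} and {\rm(A3)}.
\begin{itemize}
\item[\rm(i)] For each $k\ge1$,
\begin{equation}\label{upper}
f^{*k}(\lambda)\lesssim1+\sum_{(\omega,\beta)\in\Pi_k,\ \beta\le1}\theta_\beta(\lambda-\omega),\qquad\lambda\in\Lambda .
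\end{equation}
For each pair in this sum, $f^{*k}(\lambda)\gtrsim\theta_\beta(\lambda-\omega)$ near $\omega$.
\item[\rm(ii)] $f_\psi$ is bounded and continuous outside each neighborhood of $\Xi_\psi$. Near $\omega\in\Xi_\psi$, $f_\psi(\lambda)\asymp\theta_{\beta(\omega)}(\lambda-\omega)$.
\end{itemize}
\end{lemma}

\section{Isonormal processes and limits of chaos expansions}\label{sec3}

We use the standard facts on Wiener chaos found in \cite{Jan}. Let $H$ be the real Hilbert space of functions $b\in L_2(\Lambda,f\,d\lambda)$ with $b(-\lambda)=\overline{b(\lambda)}$, and let $X$ be the isonormal process on $H$ with $X(e^{it\cdot})=\xi(t)$. The multiple integrals $I_k$ of different orders are orthogonal. They satisfy $\E I_k(a)I_k(a')=k!\langle a,a'\rangle$ for symmetric $a,a'\in H^{\otimes k}$, and $I_k(e^{\otimes k})=H_k(X(e))$ for unit vectors $e$.

For symmetric $a\in H^{\otimes k}$ and $1\le p<k$, put
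\[
\|a\|_{(p)}=\sup\{|\langle a,b\otimes b'\rangle|:\ b\in H^{\otimes p},\ b'\in H^{\otimes(k-p)},\ \|b\|\le1,\ \|b'\|\le1\}.
\]
This is the operator norm of $a$ regarded as a Hilbert--Schmidt operator $A\colon H^{\otimes(k-p)}\to H^{\otimes p}$. The contraction $a\otimes_pa$ is the kernel of $A^*A$. Therefore
\begin{equation}\label{contr}
\|a\|_{(p)}\le\|a\|,\qquad\|a\otimes_pa\|\le\|a\|_{(p)}\|a\|.
\end{equation}
In the next two lemmas, $F_n=\sum_{k\ge1}I_k(a_{k,n})$ with symmetric kernels, and $\sup_n\E F_n^2<\infty$.

\begin{lemma}\label{suff}
Suppose that $\E F_n^2\to\sigma^2$, that $\|a_{k,n}\|_{(p)}\to0$ whenever $1\le p<k$, and that
\begin{equation}\label{tails}
\lim_{d\to\infty}\limsup_{n\to\infty}\sum_{k>d}k!\|a_{k,n}\|^2=0 .
\end{equation}
Then $F_n\Rightarrow N(0,\sigma^2)$.
\end{lemma}

\begin{proof}
By \cite{NP,PT}, finitely many multiple integrals of distinct fixed orders converge jointly to independent Gaussian variables if their variances converge and all the contractions $a_{k,n}\otimes_pa_{k,n}$, $1\le p<k$, tend to zero. Every subsequence has a further subsequence along which $k!\|a_{k,n}\|^2\to\sigma_k^2$ for each $k$. Along it, $\sum_{k\le d}I_k(a_{k,n})\Rightarrow N(0,\sum_{k\le d}\sigma_k^2)$ by \eqref{contr}. By \eqref{tails}, $\sum_k\sigma_k^2=\sigma^2$ and we may let $d\to\infty$.
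\end{proof}

The converse part of the fourth moment theorem concerns a single chaos. For an infinite sum we use the following substitute. It rests on the familiar fact that a nonlinear polynomial of a Gaussian variable has heavier than Gaussian tails.

\begin{lemma}\label{nec}
Suppose that $F_n\Rightarrow F$ and that $\|a_{k,n}\|_{(1)}\to0$ for all sufficiently large $k$. Suppose also that $\liminf_n|\langle a_{k_0,n},e_n^{\otimes k_0}\rangle|>0$ for some $k_0\ge2$ and some unit vectors $e_n\in H$. Then $\E\exp(\varepsilon F^2)=\infty$ for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $Z_n=X(e_n)$. Along a subsequence, $(F_n,Z_n)\Rightarrow(F,Z)$, where $Z\sim N(0,1)$ and $\E F^2<\infty$. By H\"older's inequality, the variables $F_nH_k(Z_n)$ are bounded in $L_{3/2}$. Hence
\[
\E FH_k(Z)=\lim_n\E F_nH_k(Z_n)=\lim_nk!\langle a_{k,n},e_n^{\otimes k}\rangle .
\]
This limit is zero for large $k$ and nonzero for $k=k_0$. So $\E[F\mid Z]=P(Z)$ for a polynomial $P$ of degree at least two. Jensen's inequality gives $\E\exp(\varepsilon F^2)\ge\E\exp(\varepsilon P^2(Z))=\infty$.
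\end{proof}

For real $R\in L_1\cap L_\infty(\mathbb S,\nu)$, we apply these lemmas to
\begin{equation}\label{S}
S(R)=\int_{\mathbb S}R(t)\psi(\xi(t))\,\nu(dt)=\sum_{k\ge1}\frac{C_k}{k!}I_k(h_k(R)),\qquad h_k(R)=\widehat R(\lambda_1+\dots+\lambda_k).
\end{equation}
Here $\|h_k(R)\|^2=\int|\widehat R|^2f^{*k}d\lambda$ and $\E S^2(R)=\int|\widehat R|^2f_\psi\,d\lambda$. Since $\int f\,d\lambda=1$, the numbers $\sup f^{*k}$ do not increase with $k$. Thus
\begin{equation}\label{tailbound}
\sum_{k>d}\frac{C_k^2}{k!}\|h_k(R)\|^2\le2\pi\|R\|_2^2\,\sup f^{*d}\,\sum_{k>d}\frac{C_k^2}{k!}.
\end{equation}
Under (A2$'$), $\sup f^{*d}<\infty$ for $d>1/\alpha$, by \eqref{upper}.

The norms $\|h_k(R)\|_{(p)}$ can be estimated in the time domain. For $b\in H^{\otimes p}$ with $\|b\|\le1$, put
\[
u(t)=\int_{\Lambda^p}e^{it(\lambda_1+\dots+\lambda_p)}\,\overline b\,\prod_{l=1}^pf(\lambda_l)\,d\lambda_l=\int_\Lambda e^{itx}U(x)\,dx,
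\]
where $U(x)$ is obtained by integrating over $\lambda_1+\dots+\lambda_p=x$. The Cauchy--Schwarz inequality on this set gives
\begin{equation}\label{U}
|U(x)|^2\le f^{*p}(x)\,a^2(x)\ \text{ a.e.},\qquad\text{for some $a$ with }\int_\Lambda a^2dx\le1 .
\end{equation}
In particular $\int|U|\,dx\le1$. If $v$ is built in the same way from $b'\in H^{\otimes(k-p)}$, then by Fubini's theorem
\begin{equation}\label{form}
\langle h_k(R),b\otimes b'\rangle=\int_{\mathbb S}R\,u\,v\,d\nu .
\end{equation}

\section{Spectral measures of weight functions and kernel estimates}\label{sec4}

The weights $w_i$ are real, measurable and bounded on $(0,T]$, with $W_{iT}>0$. They may depend on $T$. Define the matrix measure $\bmu_T$ by
\[
\mu_T^{il}(d\lambda)=\frac{w_T^i(\lambda)\overline{w_T^l(\lambda)}}{2\pi W_{iT}W_{lT}}\,d\lambda,\qquad w_T^i(\lambda)=\int_0^Te^{it\lambda}w_i(t)\,\nu(dt).
\]
The covariance matrix of $\bz_T$ is $\Sigma_T=2\pi\int f_\psi\,d\bmu_T$. The following conditions are imposed in \cite{ILRS}.

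\begin{itemize}
\item[(B1)] $\bmu_T$ converges weakly to a matrix measure $\bmu$.
\item[(B2)] The functions $W_{iT}^{-1}w_T^i$ are bounded in a fixed neighborhood of $\Xn$, uniformly in large $T$.
\item[(B3)] $W_{iT}^{-1}\sup_{0<t\le T}|w_i(t)|=O(T^{-1/2})$ for each $i$.
\item[(C)] The matrices $\int f^{*k}d\bmu$, $k\ge1$, are positive definite.
\end{itemize}
Our main result needs only the next two.
\begin{itemize}
\item[(B3$'$)] $W_{iT}^{-1}\sup_{0<t\le T}|w_i(t)|\to0$ for each $i$.
\item[(C$'$)] The least eigenvalue of $\Sigma_T$ is bounded away from zero for large $T$.
\end{itemize}
Under (A2$'$), conditions (B1) and (C) imply (C$'$). Indeed, $f_\psi$ is lower semicontinuous, so it is an increasing limit of nonnegative bounded continuous functions. One of these has a positive definite integral with respect to $\bmu$, and (B1) applies to it.

In the rest of this section, (A1), (A2$'$) and (A3) are in force. For complex $y\in L_1\cap L_\infty(\mathbb S,\nu)$ and $0<\beta<1$, let
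\[
[y]_\beta=\sup_I\ \nu(I)^{-\beta/2}\Bigl|\int_Iy\,d\nu\Bigr|,
\]
the supremum being over bounded intervals with $\nu(I)>0$. We write $R^\omega(t)=R(t)e^{i\omega t}$. Our aim is to compare $\|h_k(R)\|_{(p)}$ with the numbers $[R^\omega]_\beta$.

Fix an even $C^\infty$ function $\chi\colon\mathbb R\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and vanishes outside $(-1,1)$. With $\delta_n=2^{-n}$, define $y_n$ by
\[
\widehat y_0=(1-\chi)\widehat y,\qquad\widehat y_n(x)=\bigl(\chi(x/(2\delta_n))-\chi(x/\delta_n)\bigr)\widehat y(x),\quad n\ge1,
\]
where $x\in(-\pi,\pi]$ in discrete time. Then $\widehat y_n$ vanishes for $|x|\le\delta_n/2$ and, if $n\ge1$, for $|x|\ge2\delta_n$.

\begin{lemma}\label{blocks}
Uniformly in $n\ge0$ and $y$, we have $\|y_n\|_2\le\|y\|_2$ and $\|y_n\|_\infty\lesssim\|y\|_\infty$. Uniformly in $n\ge1$ and $y$,
\[
\|y_n\|_\infty\lesssim\delta_n^{1/2}\|y_n\|_2,\qquad\|y_n\|_\infty\lesssim\delta_n^{1-\beta/2}[y]_\beta\quad(0<\beta<1).
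\]
\end{lemma}

\begin{proof}
The first bound follows from Plancherel's identity. The third follows from Fourier inversion and the Cauchy--Schwarz inequality. There are Schwartz functions $K_0,K$ on $\mathbb R$ such that $y_0=y-K_0*y$ and
\[
y_n(t)=\int_{\mathbb S}\delta_nK(\delta_n(t-\tau))\,y(\tau)\,\nu(d\tau),\qquad n\ge1 .
\]
This gives the second bound. For the last, integrate by parts on $\mathbb R$, using the distribution function of the measure $y\,d\nu$ that vanishes at $t$. Its modulus at $\tau$ is at most $[y]_\beta(1+|t-\tau|)^{\beta/2}$. Hence
\[
|y_n(t)|\le[y]_\beta\int_{\mathbb R}\delta_n^2|K'(\delta_n\tau)|(1+|\tau|)^{\beta/2}d\tau\lesssim\delta_n^{1-\beta/2}[y]_\beta .\qedhere
\]
\end{proof}

For $\alpha\le\gamma<1$, let $\mathcal U_\gamma$ be the class of functions
\begin{equation}\label{class}
u(t)=\int_{-1}^1e^{itx}|x|^{(\gamma-1)/2}a(x)\,dx,\qquad\int_{-1}^1|a|^2dx\le1 .
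\end{equation}
Fix the exponents $r,s\in(2,\infty)$ given by $1/s=\alpha/4$ and $1/r=1/2-\alpha/4$.

The next lemma uses Bony's splitting of a product \cite{Bony}. It is akin to the refined Sobolev inequalities of \cite{GMO} and to the Besov estimates for Hankel forms in \cite{JP}. We give a direct proof.

\begin{lemma}\label{product}
Let $u\in\mathcal U_{\beta_1}$, $v\in\mathcal U_{\beta_2}$ and $\beta=\beta_1+\beta_2$. Then $\|u\|_s+\|v\|_s\lesssim1$, and
\[
\Bigl|\int_{\mathbb S}y\,u\,v\,d\nu\Bigr|\lesssim M_\infty+M_2^{1-\alpha/2}M_\infty^{\alpha/2}
\]
uniformly in $y,u,v$, where
\[
M_2=\sup_{n\ge0}\delta_n^{(\beta-1)/2}\|y_n\|_2,\qquad M_\infty=\sup_{n\ge0}\delta_n^{\beta/2-1}\|y_n\|_\infty .
\]
\end{lemma}

\begin{proof}
Write $u=u_n^-+u_n^+$, restricting the integral \eqref{class} to $|x|<\delta_n/4$ and to $|x|\ge\delta_n/4$, respectively. Split $v$ likewise. By Plancherel's identity,
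\[
\|u_n^+\|_2^2=2\pi\,\delta_n^{\beta_1-1}\int_{\delta_n/4\le|x|\le1}(\delta_n/|x|)^{1-\beta_1}|a|^2dx .
\]
Since $1-1/s=1/r+1/2$, the Hausdorff--Young and H\"older inequalities give
\begin{align*}
\|u_n^-\|_s&\lesssim\Bigl(\int_{|x|<\delta_n}|x|^{r((\beta_1-1)/2-\alpha/8)}dx\Bigr)^{1/r}\Bigl(\int_{|x|<\delta_n}|x|^{\alpha/4}|a|^2dx\Bigr)^{1/2}\\
&\lesssim\delta_n^{\beta_1/2-\alpha/4}\Bigl(\int_{|x|<\delta_n}(|x|/\delta_n)^{\alpha/4}|a|^2dx\Bigr)^{1/2}.
\end{align*}
The first integral converges because $\beta_1/2-3\alpha/8>0$. The same computation over $|x|<1$ shows that $\|u\|_s\lesssim1$.

For fixed $x\neq0$, the factors multiplying $|a(x)|^2$ in the final integrals of these two displays form geometric sequences in $n$, with sums bounded uniformly in $x$. The same holds for $v$. So there are numbers $c_n$ with $\sum_nc_n^2\lesssim1$ such that
\begin{equation}\label{pm}
\begin{aligned}
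\|u_n^+\|_2&\le c_n\delta_n^{(\beta_1-1)/2},&\qquad\|u_n^-\|_s&\le c_n\delta_n^{\beta_1/2-\alpha/4},\\
\|v_n^+\|_2&\le c_n\delta_n^{(\beta_2-1)/2},&\|v_n^-\|_s&\le c_n\delta_n^{\beta_2/2-\alpha/4}.
\end{aligned}
\end{equation}
As $2/r=1-\alpha/2$, we also have
\begin{equation}\label{yr}
\|y_n\|_r\le\|y_n\|_2^{1-\alpha/2}\|y_n\|_\infty^{\alpha/2}\le M_2^{1-\alpha/2}M_\infty^{\alpha/2}\,\delta_n^{(1-\beta)/2+\alpha/4}.
\end{equation}

Now $\int yuv\,d\nu$ is the integral of the bounded function $\widehat y(x+x')$ against an integrable function of $(x,x')$. By dominated convergence it equals $\sum_{n\ge0}\int y_nuv\,d\nu$. Moreover $\int y_nu_n^-v_n^-\,d\nu=0$, because $\widehat y_n(x+x')=0$ when $|x|,|x'|<\delta_n/4$. Hence
\[
\Bigl|\int y_nuv\,d\nu\Bigr|\le\|y_n\|_\infty\|u_n^+\|_2\|v_n^+\|_2+\|y_n\|_r\bigl(\|u_n^+\|_2\|v_n^-\|_s+\|u_n^-\|_s\|v_n^+\|_2\bigr).
\]
On inserting \eqref{pm} and \eqref{yr}, the powers of $\delta_n$ cancel in each of the three terms. The right-hand side is thus at most $c_n^2(M_\infty+2M_2^{1-\alpha/2}M_\infty^{\alpha/2})$. It remains to sum over $n$.
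\end{proof}

\begin{proposition}\label{above}
Let $R_T\in L_1\cap L_\infty(\mathbb S,\nu)$ be real functions such that
\begin{equation}\label{norm}
\E S^2(R_T)=O(1),\qquad\|R_T\|_2=O(1),\qquad\|R_T\|_\infty\to0 .
\end{equation}
Let $k\ge2$ and $C_k\ne0$. If $[R_T^\omega]_\beta\to0$ for all $(\omega,\beta)\in\Pi_k$ with $\beta<1$, then $\|h_k(R_T)\|_{(p)}\to0$ for $1\le p<k$.
\end{proposition}

\begin{proof}
We show that \eqref{form} tends to zero uniformly in $b,b'$. Partition $\Lambda$ according to which term in the bound \eqref{upper} for $f^{*p}$ is largest, and split $U$ accordingly. By \eqref{U}, $u$ becomes a sum of finitely many pieces of two kinds.
\begin{itemize}
\item One piece $u_0$ satisfies $\|u_0\|_2+\|u_0\|_\infty\lesssim1$.
\item For each $(\omega_1,\beta_1)\in\Pi_p$ with $\beta_1\le1$, there is a piece equal to $e^{i\omega_1t}$ times a bounded multiple of an element of $\mathcal U_{\beta_1}$. Here an exponent $\beta_1=1$ is replaced by $1-\alpha/2$.
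\end{itemize}
The replacement is allowed since $\theta_1\lesssim\theta_{1-\alpha/2}$. It occurs only if $p\ge2$ and $\alpha\le1/2$, so the new exponent lies in $[\alpha,1)$. Decompose $v$ in the same way.

All pieces are bounded in $L_s$. Therefore each term of \eqref{form} that contains $u_0$ or $v_0$ is, by H\"older's inequality, at most a constant times
\[
\|R_T\|_r\le\|R_T\|_2^{1-\alpha/2}\|R_T\|_\infty^{\alpha/2}\to0 .
\]
Every other term is covered by Lemma \ref{product}, with $y=R_T^\omega$, $\omega=\omega_1+\omega_2$ and $\beta=\beta_1+\beta_2$. It is enough to prove that $M_2=O(1)$ and $M_\infty\to0$. For each fixed $n$, Lemma \ref{blocks} and \eqref{norm} show that the $n$th term in $M_2$ is bounded and the $n$th term in $M_\infty$ tends to zero. So only large $n$ matter.

If $\beta\le1$, no exponent has been replaced, and $(\omega,\beta)\in\Pi_k$. Since $\widehat y(x)=\widehat R_T(\omega+x)$ and $C_k\ne0$, the lower bound in Lemma \ref{conv}(i) gives
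\begin{equation}\label{energy}
\theta_\beta(\delta_n)\|y_n\|_2^2\lesssim\int_\Lambda|\widehat R_T|^2f_\psi\,d\lambda=O(1),\qquad n\ge n_0,
\end{equation}
with $n_0\geq1$ independent of $T$. If $\beta<1$, this says that $M_2=O(1)$. In this case the terms of $M_\infty$ with $n\ge1$ are $\lesssim[R_T^\omega]_\beta\to0$, by Lemma \ref{blocks}.

If $\beta\ge1$, then $M_2\le\|R_T\|_2$. For $n\ge1$, the $n$th term of $M_\infty$ is $\lesssim\delta_n^{(\beta-1)/2}\|y_n\|_2$, again by Lemma \ref{blocks}. This tends to zero as $n\to\infty$, uniformly in large $T$. For $\beta>1$ that is clear, and for $\beta=1$ it follows from \eqref{energy}, since $\theta_1(\delta_n)\to\infty$. Hence $M_\infty\to0$ in this case too.
\end{proof}

\begin{proposition}\label{below}
Let $(\omega,\beta)\in\Pi_k$ with $\beta<1$. Uniformly in real $R\in L_1\cap L_\infty(\mathbb S,\nu)$,
\[
[R^\omega]_\beta\lesssim\|R\|_\infty+\sup_{e\in H,\ \|e\|=1}|\langle h_k(R),e^{\otimes k}\rangle| .
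\]
\end{proposition}

\begin{proof}
Denote the last supremum by $D$. Intervals with $\nu(I)<1$ contribute at most $\|R\|_\infty$ to $[R^\omega]_\beta$, so let $L=\nu(I)\ge1$. Choose $\varepsilon\in(0,1)$ such that the bounds in (A2$'$) hold for $|\lambda-\varkappa_j|\le\varepsilon$, and set
\[
V(x)=\frac{\chi(x/\varepsilon)}{2\pi}\int_Ie^{-itx}\nu(dt),\qquad v(t)=\int_{-\varepsilon}^{\varepsilon}e^{itx}V(x)\,dx .
\]
Then $|V(x)|\lesssim\min(L,1/|x|)$. The function $v$ is the convolution of $\one_I$ with a fixed rapidly decreasing kernel of $\nu$-integral one. Since $\|\one_I(\cdot-\tau)-\one_I\|_1\le2|\tau|$ for $\tau\in\mathbb S$, we get $\|v\|_\infty+\|v-\one_I\|_1\lesssim1$. Hence $\|v^k-\one_I\|_1\lesssim1$, uniformly in $I$.

Let $j_1,\dots,j_k$ be indices producing $(\omega,\beta)$. Define $b_l$ by $\overline{b_l(\lambda)}=V(\lambda-\varkappa_{j_l})/f(\lambda)$ for $|\lambda-\varkappa_{j_l}|\le\varepsilon$, and $b_l=0$ elsewhere. Then
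\[
\int_\Lambda|b_l|^2f\,d\lambda\lesssim\int_{\mathbb R}\min(L^2,x^{-2})\,|x|^{1-\alpha_{j_l}}dx\lesssim L^{\alpha_{j_l}} .
\]
With the scalar product extended to complex functions,
\[
\langle h_k(R),b_1\otimes\dots\otimes b_k\rangle=\int_{\mathbb S}R^\omega v^k\,d\nu=\int_IR^\omega d\nu+O(\|R\|_\infty).
\]
Each $b_l$ equals $b_l'+ib_l''$ with $b_l',b_l''\in H$ of no larger norm. By the polarization formula for symmetric $k$-linear forms, the left-hand side is therefore $\lesssim D\prod_l\|b_l\|\lesssim DL^{\beta/2}$ in modulus. Division by $L^{\beta/2}\ge1$ completes the proof.
\end{proof}

\section{Central limit theorems for weighted functionals}\label{sec5}

Under (C$'$), put
\begin{equation}\label{Delta}
\Delta_T=\max_{(\omega,\beta)\in\mathcal R}\ \sup_{I\subset(0,T]}\ \nu(I)^{-\beta/2}\Bigl\|\Sigma_T^{-1/2}W_T^{-1}\int_I\mathbf w(t)e^{i\omega t}\,\nu(dt)\Bigr\|,
\end{equation}
where $I$ runs over intervals with $\nu(I)>0$, and $\Delta_T=0$ if $\mathcal R$ is empty. We can now state the main result.

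\begin{theorem}\label{main}
Assume {\rm(A1)}, {\rm(A2$'$)}, {\rm(A3)}, {\rm(B3$'$)} and {\rm(C$'$)}. Then, as $T\to\infty$,
\[
\Sigma_T^{-1/2}\bz_T\Rightarrow N(0,\mathbb I_q)\qquad\text{if and only if}\qquad\Delta_T\to0 .
\]
Moreover, if $\Sigma_T^{-1/2}\bz_T\Rightarrow\bz$ along a sequence $T\to\infty$ on which $\Delta_T$ is bounded away from zero, then $\E\exp(\varepsilon\|\bz\|^2)=\infty$ for every $\varepsilon>0$.
\end{theorem}

\begin{proof}
For a unit vector $z\in\mathbb R^q$, let
\[
R_T(t)=z'\Sigma_T^{-1/2}W_T^{-1}\mathbf w(t)\one_{(0,T]}(t).
\]
Then $S(R_T)=z'\Sigma_T^{-1/2}\bz_T$ has variance one, and \eqref{norm} holds by (B3$'$) and (C$'$).

Suppose that $\Delta_T\to0$. By Proposition \ref{above}, $\|h_k(R_T)\|_{(p)}\to0$ whenever $C_k\ne0$ and $1\le p<k$. Condition \eqref{tails} follows from \eqref{tailbound}. So $S(R_T)\Rightarrow N(0,1)$ by Lemma \ref{suff}. The Cram\'er--Wold device gives the convergence of the vector.

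Now take a sequence as in the last assertion. Since $\mathcal R$ is finite, after passing to a subsequence there are a coordinate vector $z$ and a resonance $(\omega,\beta)$ for which $[R_T^\omega]_\beta$ is bounded away from zero. This resonance lies in some $\Pi_{k_0}$ with $k_0\ge2$ and $C_{k_0}\ne0$. Since $\|R_T\|_\infty\to0$, Proposition \ref{below} provides unit vectors $e_T$ with
\[
\liminf|\langle h_{k_0}(R_T),e_T^{\otimes k_0}\rangle|>0 .
\]
For $k>1/\alpha$, the set $\Pi_k$ contains no pair with $\beta<1$. So Proposition \ref{above} gives $C_k\|h_k(R_T)\|_{(1)}\to0$ for these $k$. By Lemma \ref{nec}, $\E\exp(\varepsilon(z'\bz)^2)=\infty$ for every $\varepsilon>0$, which proves the last assertion. In particular, $\bz$ is not Gaussian. The vectors $\Sigma_T^{-1/2}\bz_T$ are tight, so the necessity of $\Delta_T\to0$ follows.
\end{proof}

We turn to the standard normalization. When (B1) holds and $\int f_\psi\,d\mu^{ii}<\infty$ for all $i$, the candidate limit covariance is, as in \cite{ILRS},
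\begin{equation}\label{Xi}
\Xi=2\pi\int_\Lambda f_\psi\,d\bmu=2\pi\sum_{k:\,C_k\ne0}\frac{C_k^2}{k!}\int_\Lambda f^{*k}\,d\bmu .
\end{equation}
The relation $\Sigma_T\to\Xi$ means that $f_\psi$, in its pointwise version \eqref{fpsi}, is $\bmu$-admissible in the sense used there. The next theorem does not assume (A2$'$). Truncation of spectral kernels is classical for constant weights \cite{Mar,GS,CS}. The point here is that, by semicontinuity, admissibility alone controls the truncation error.

\begin{theorem}\label{general}
Assume {\rm(A1)}, {\rm(A3)}, {\rm(B1)}, {\rm(B3$'$)} and $\int f_\psi\,d\mu^{ii}<\infty$ for all $i$. If $C_1\ne0$, assume also that $f$ is lower semicontinuous. Then $\Sigma_T\to\Xi$ implies $\bz_T\Rightarrow N(0,\Xi)$. The converse holds if $\psi$ is a polynomial or some $f^{*k}$ is bounded.
\end{theorem}

\begin{proof}
Fix $z\in\mathbb R^q$ and let $R_T=z'W_T^{-1}\mathbf w\one_{(0,T]}$. Then $\|R_T\|_2=O(1)$ and $\|R_T\|_\infty\to0$. By (B1), the measures $\rho_T=|\widehat R_T|^2d\lambda$ converge weakly to $\rho=2\pi z'\bmu z$.

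Suppose that $\Sigma_T\to\Xi$. For $k$ with $C_k\ne0$, put
\[
\sigma_{k,T}^2=\frac{C_k^2}{k!}\int f^{*k}d\rho_T,\qquad\sigma_k^2=\frac{C_k^2}{k!}\int f^{*k}d\rho .
\]
Lower semicontinuity gives $\liminf_T\sigma_{k,T}^2\ge\sigma_k^2$. Hence $\sum_k(\sigma_k^2-\sigma_{k,T}^2)_+\to0$ by dominated convergence. By assumption, $\sum_k\sigma_{k,T}^2\to\sum_k\sigma_k^2=z'\Xi z$. Therefore
\begin{equation}\label{scheffe}
\sum_k|\sigma_{k,T}^2-\sigma_k^2|\to0,
\end{equation}
and in particular \eqref{tails} holds.

Let $k\ge2$ and $C_k\ne0$. Write $h_k(R_T)=h_T'+h_T''$, where $h_T'$ is the restriction of $h_k(R_T)$ to $\{f\le M\}^k$. Formulas \eqref{U} and \eqref{form} hold for $h_T'$ with $f_M$ in place of $f$. They give $\|u\|_2^2,\|v\|_2^2\le2\pi M$, and so
\[
\|h_T'\|_{(p)}\le2\pi M\|R_T\|_\infty\to0 .
\]
By \eqref{lsc} and \eqref{scheffe},
\[
\|h_T''\|^2=\int(f^{*k}-f_M^{*k})\,d\rho_T\longrightarrow\int(f^{*k}-f_M^{*k})\,d\rho,\qquad T\to\infty .
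\]
The last integral tends to zero as $M\to\infty$. Hence $\|h_k(R_T)\|_{(p)}\to0$, and Lemma \ref{suff} gives $z'\bz_T\Rightarrow N(0,z'\Xi z)$.

For the converse, let $F_{T,d}$ be the sum of the terms of order at most $d$ in the expansion \eqref{S} of $S(R_T)$. Under either additional hypothesis, $\sup_T\E(S(R_T)-F_{T,d})^2\to0$ as $d\to\infty$; see \eqref{tailbound}. Take any sequence $T\to\infty$. If $S(R_T)$ converges in distribution, then $F_{T,d}$ is tight for each large $d$. Hypercontractivity \cite[Chapter 5]{Jan} gives $\E F_{T,d}^4\le9^d(\E F_{T,d}^2)^2$. By the Paley--Zygmund inequality,
\[
P\{F_{T,d}^2\ge\tfrac12\E F_{T,d}^2\}\ge9^{-d}/4 .
\]
So $F_{T,d}$ is bounded in $L_2$, and then in $L_4$. It follows that the variables $S^2(R_T)$ are uniformly integrable, and $z'\Sigma_Tz\to z'\Xi z$.
\end{proof}

\begin{theorem}\label{conj}
Assume {\rm(A1)}, {\rm(A2$'$)} and {\rm(A3)}.
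\begin{itemize}
\item[\rm(i)] Let the weights satisfy {\rm(B1)}, {\rm(B3$'$)}, and {\rm(B2)} with $\Xi_\psi$ in place of $\Xn$. Then $\Xi$ is finite and $\bz_T\Rightarrow N(0,\Xi)$.
\item[\rm(ii)] Let $f>0$ everywhere, and let $\omega\in\Xi_\psi\setminus\Xn$. Then there is a scalar weight, not depending on $T$, that satisfies {\rm(B1)--(B3)} and {\rm(C)} with $0<\Xi<\infty$, and for which $\bz_T$ does not converge to $N(0,\Xi)$. If $\beta(\omega)<1$, then for this weight $\Sigma_T\asymp1$, and $\bz_T$ has no Gaussian limit along any sequence $T\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The measures $\mu_T^{il}$ have uniformly bounded densities in an open neighborhood of $\Xi_\psi$. Hence so have their weak limits $\mu^{il}$. Let $\eta_\varepsilon\colon\Lambda\to[0,1]$ be continuous, equal to $1$ within distance $\varepsilon$ of $\Xi_\psi$, and equal to $0$ beyond distance $2\varepsilon$. Since $f_\psi$ is Lebesgue integrable, the integrals of $f_\psi\eta_\varepsilon$ with respect to $\bmu_T$ and $\bmu$ tend to zero with $\varepsilon$, uniformly in large $T$. The function $f_\psi(1-\eta_\varepsilon)$ is bounded and continuous by Lemma \ref{conv}(ii), so (B1) applies to it. Thus $\Xi$ is finite and $\Sigma_T\to\Xi$. Theorem \ref{general} gives the result.

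(ii) Put $\beta=\beta(\omega)$. Choose $\varphi$ outside the countable subgroup of $\Lambda$ generated by $\Xn$ and $\pi$, and let
\begin{equation}\label{bad}
w(t)=\cos\varphi t+\ell(t)\cos\omega t,\qquad\ell(t)=\theta_\beta\bigl(1/(1+t)\bigr)^{-1/2}.
\end{equation}
The function $\ell$ decreases from $1$ to $0$. So the second summand has squared $L_2$ norm $o(T)$ on $(0,T]$. Hence $W_T^2\sim T/2$, (B3) holds, and (B1) holds with $\bmu$ giving mass $1/2$ to each of $\pm\varphi$. By Lemma \ref{conv} and the positivity of $f$, all the numbers $f^{*k}(\varphi)$ and $\Xi=2\pi f_\psi(\varphi)$ are positive and finite. In particular (C) holds.

Let $\ell_T(x)=\int_0^Te^{itx}\ell(t)\,\nu(dt)$, and define $w_T$ from $w$ in the same way. Summation or integration by parts gives $|\ell_T(x)|\lesssim1/|x|$, and the same is true with $1$ in place of $\ell$. So $w_T$ is bounded, uniformly in $T$, outside each neighborhood of $\{\pm\varphi,\pm\omega\}$. This gives (B2). For small $|x|$,
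\begin{equation}\label{near}
w_T(\omega+x)=c_\omega\ell_T(x)+O(1),
\end{equation}
where $c_\omega=1$ if $2\omega=0$ in $\Lambda$, and $c_\omega=1/2$ otherwise. For $|x|\le1/T$ we have $\operatorname{Re}\ell_T(x)\gtrsim T\ell(T)\to\infty$. Hence
\[
W_T^{-2}\int_{|x|\le1/T}|w_T(\omega+x)|^2f_\psi(\omega+x)\,dx\gtrsim\ell^2(T)\,\theta_\beta(1/T)\gtrsim1 .
\]
The contribution to $\Sigma_T$ of a small neighborhood of $\pm\varphi$ tends to $\Xi$. So $\liminf\Sigma_T>\Xi$. By the converse part of Theorem \ref{general}, $\bz_T$ does not converge to $N(0,\Xi)$.

Now let $\beta<1$, so that $\ell(t)=(1+t)^{(\beta-1)/2}$. Splitting the integral at $t=1/|x|$ gives $|\ell_T(x)|\lesssim\min(T,1/|x|)^{(1+\beta)/2}$ for $|x|\le1$. Therefore
\[
\int_{-1}^1|\ell_T(x)|^2|x|^{\beta-1}dx\lesssim T .
\]
By \eqref{near} and symmetry, small neighborhoods of $\pm\omega$ contribute $O(T)$ to $\int|w_T|^2f_\psi\,d\lambda$. So do small neighborhoods of $\pm\varphi$, where $f_\psi$ is bounded. The rest of $\Lambda$ contributes $O(1)$. Thus $\Sigma_T\asymp1$. Since $\omega\notin\Xn$, the pair $(\omega,\beta)$ is a resonance. The choice $I=(0,T]$ in \eqref{Delta} gives
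\[
\Delta_T\gtrsim T^{-\beta/2}\,T^{-1/2}\,T\ell(T)\gtrsim1 .
\]
The last assertion of Theorem \ref{main} completes the proof.
\end{proof}

Consequently, for the covariances of \cite{ILRS}, the conclusion $\bz_T\Rightarrow N(0,\Xi)$ holds for all weights satisfying (B1)--(B3) and (C) if and only if
\begin{equation}\label{incl}
\Xi_\psi\subset\Xn .
\end{equation}
Condition \eqref{old} implies \eqref{incl}, so Theorem \ref{conj}(i) contains the main theorem of \cite{ILRS}. The inclusion also holds, for all $\psi$ and all $\alpha_j\in(0,1)$, when $\Xn$ is a subgroup of $\Lambda$. This covers a single singularity at zero and a full set of seasonal frequencies.

For a concrete failure, take
\[
B(t)=\frac{\cos\varkappa t}{(1+t^2)^{\alpha/2}},\quad0<\varkappa<\pi,\quad\alpha\le\frac12,\qquad\psi(x)=x^2+x-1 .
\]
Then $m=1$, and $0=\varkappa-\varkappa$ belongs to $\Xi_\psi\setminus\Xn$, with $\beta(0)=2\alpha$. For $\alpha<1/2$, the weight \eqref{bad} is $w(t)=\cos\varphi t+(1+t)^{\alpha-1/2}$, and no limit point of $\bz_T$ is Gaussian.

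\begin{example}[Continuation]
For the regression function \eqref{harm}, the weight $\mathbf w=\nabla_\theta g$ satisfies (B1), with $\bmu$ carried by the points $\pm\varphi_l$; see \cite[Section 5]{ILRS}. It also satisfies (B3), and $W_{iT}^{-1}w_T^i=O(T^{-1/2})$ away from these points. By Theorem \ref{conj}(i), $\bz_T\Rightarrow N(0,\Xi)$ for all $\alpha_j\in(0,1)$, provided that no $\varphi_l$ belongs to the finite set $\Xi_\psi$.

Theorem \ref{main} also deals with the exceptional frequencies. Take $w(t)=\cos\varphi t$ with $\varphi\in\Xi_\psi$. Lemma \ref{conv}(ii) gives $\Sigma_T\asymp\theta_{\beta(\varphi)}(1/T)$. A resonance $(\pm\varphi,\beta)$ contributes a term of exact order $T^{(\beta(\varphi)-\beta)/2}$ to \eqref{Delta}, and any other resonance contributes $O(T^{-1/2})$. So $\Sigma_T^{-1/2}\bz_T$ is asymptotically normal if and only if $(\varphi,\beta(\varphi))$ is not a resonance.
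\end{example}

\section{Final comments}\label{sec6}

The spectral measure $\bmu$ does not determine the type of the limit. Theorem \ref{conj}(ii) gives non-Gaussian limits although the support of $\bmu$ avoids every singularity of $f$ and $f_\psi$. (Non-Gaussian limits under the norming $\sqrt T$ were known for constant weights and specially chosen functionals \cite{GS}.)

In the other direction, let $\mathbb S=\mathbb R$, $\Xn=\{0\}$, $m\ge2$ and $m\alpha<1$, and take $w(t)=\cos(t^a)$ with $0<a<1$. Put $L=T^{1-a}$. A shift by at most $\varepsilon L$ changes $w\one_{(0,T]}$ by a function of squared $L_2$ norm
\[
\lesssim\varepsilon L+T\int_0^1\min(1,\varepsilon^2x^{2a-2})\,dx .
\]
As $\varepsilon\to0$, this is small compared with $W_T^2\sim T/2$, uniformly in large $T$. So the characteristic functions of the measures $\bmu_T$ dilated by $L$ are equicontinuous at zero, and the dilated measures are tight. Hence $\bmu$ is the unit mass at zero and $\Sigma_T\gtrsim L^{1-m\alpha}$. Integration by parts gives $|\int_Iw\,dt|\lesssim\min(\nu(I),L)$, and every resonance has $\beta\ge m\alpha$. Therefore
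\[
\Delta_T^2\lesssim\frac{L^{2-m\alpha}}{TL^{1-m\alpha}}=T^{-a},
\]
and the limit is Gaussian. The constant weight has the same $\bmu$ and falls in the non-Gaussian regime of \cite{DM,Taq}.

The proof of Theorem \ref{main} uses (B3$'$) only through the relation $\|R_T\|_\infty\to0$, and this relation cannot be omitted. Let $\mathbb S=\mathbb Z$, $q=1$, $\inf f>0$, and let $\psi$ be a polynomial of degree $d\ge2$. The norm of $b(\lambda)=e^{it_0\lambda}/(2\pi f(\lambda))$ in $H$ does not depend on $t_0$, and $\langle h_d(R_T),b^{\otimes d}\rangle=R_T(t_0)$. By Lemma \ref{nec}, asymptotic normality forces $\|R_T\|_\infty\to0$. Condition (C$'$) is automatic here. In this case, with no assumption on the weights at all, asymptotic normality is equivalent to \eqref{crit} together with $\max_{1\le t\le T}|w(t)|=o(\sigma_T)$.

When the criterion fails, we have shown that non-Gaussian limit points exist, but we have not identified their laws. For general weights these may depend on the subsequence.

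\section*{Appendix: Proof of Lemma \ref{conv}}

Let $a,b\in(0,1]$ and $0<\varepsilon\le1$, and consider the convolution on $\mathbb R$ of $\theta_a\one_{(-\varepsilon,\varepsilon)}$ and $\theta_b\one_{(-\varepsilon,\varepsilon)}$. It is bounded outside each neighborhood of $0$. Near $0$ it is $\asymp\theta_{a+b}$ if $a+b\le1$, and bounded if $a+b>1$. To see this for $a,b<1$, split the integral of $|x-y|^{a-1}|y|^{b-1}$ at $|y|=2|x|$. For small $x$, the inner part is a constant times $|x|^{a+b-1}$, and the outer part is comparable to $\int_{2|x|}^\varepsilon y^{a+b-2}dy$. If $a$ or $b$ equals $1$, majorize the logarithm by a small negative power.

(i) Take $\varepsilon<1/k$ small. Write $f=f_\circ+\sum_{j\in J}f_{(j)}$, where $f_{(j)}$ is the restriction of $f$ to $|\lambda-\varkappa_j|<\varepsilon$, and $f_\circ$ is bounded and integrable. Expand $f^{*k}$. All terms are nonnegative, and those containing $f_\circ$ are bounded. Consider a term $f_{(j_1)}*\dots*f_{(j_k)}$, with associated pair $(\omega,\beta)\in\Pi_k$. It vanishes for $|\lambda-\omega|\ge1$. By induction from the preceding paragraph, it is bounded if $\beta>1$. If $\beta\le1$, it is $\lesssim\theta_\beta(\lambda-\omega)$ everywhere and $\gtrsim\theta_\beta(\lambda-\omega)$ near $\omega$. This proves (i).

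(ii) Let $k\ge2$ and $C_k\ne0$. For $\eta>0$,
\[
0\le f^{*k}-f_M^{*k}\le k\,(f-f_M)*f^{*(k-1)}\le kM^{-\eta}\,f^{1+\eta}*f^{*(k-1)} .
\]
The function $f^{1+\eta}$ satisfies the bounds in (A2$'$) with the exponents $\alpha_j-\eta(1-\alpha_j)$. Choose $\eta$ so small that these are positive, and that every sum of $k$ exponents exceeding $1$ still exceeds $1$ after this change. The proof of (i) then shows that $f^{1+\eta}*f^{*(k-1)}$ is bounded outside each neighborhood of $\Xi_\psi$. On such a set, $f^{*k}$ is the uniform limit of the bounded continuous functions $f_M^{*k}$. If $C_1\ne0$, then $\Xn\subset\Xi_\psi$, and $f$ is bounded and continuous there by (A2$'$).

Finally, the functions $f^{*k}$ with $k>1/\alpha$ are uniformly bounded, so their part of the series \eqref{fpsi} converges uniformly on $\Lambda$. This gives the first statement of (ii). The second follows by applying (i) to the finitely many remaining terms.\qed

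\end{document}
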